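# Kakutani's ergodicity criterion for nonsingular skew products over stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakutani's criterion says that a random composition of maps is ergodic when the maps have no common nontrivial invariant set. We study it for conservative skew products of nonsingular, possibly noninvertible maps. For an arbitrary stationary driving process, we show that invariant sets depend only on the information common to its past and its future. We deduce necessary and sufficient conditions for the criterion for Markov chains on general state spaces, finite-energy processes, and weak Bernoulli and hidden Markov processes. For finite-energy processes the threshold is weak mixing in finite measure and mild mixing in infinite measure. We also determine exactly when Woś's operator version extends to shifts of finite type, answering a question of Cirilo, Lima and Pujals.

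## 1. Introduction

Let $E$ be a standard Borel alphabet, $\mu$ a probability on $\Omega=E^{\mathbb Z}$ invariant under the shift $\sigma$, and $p$ the law of $\omega_0$. When $E$ is countable, we assume that every letter has positive probability. Write $\omega^-=(\omega_i)_{i<0}$ and $\omega^+=(\omega_i)_{i\ge0}$.

Let $(Y,\nu)$ be a standard $\sigma$-finite measure space. A *family* is a measurable map $(a,y)\mapsto\Phi_ay$ with $\nu\circ\Phi_a^{-1}\sim\nu$ for every $a\in E$. The maps need not be invertible or preserve a measure. The skew product is
$$F(\omega,y)=(\sigma\omega,\Phi_{\omega_0}y)\quad\text{on }(\Omega\times Y,\ m=\mu\times\nu).$$

Sets are identified modulo null sets. A set $B\subset Y$ is *common invariant* if $\Phi_a^{-1}B=B$ for $p$-a.e. $a$. The family is *ergodic* if all such sets are null or conull; this is necessary for ergodicity of $F$. We say that $F$ is *conservative on* an invariant set $A$ if $A$ contains no wandering set of positive measure.

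Consider three properties of $\mu$, each implying the preceding one.

- $(\mathrm K_{\rm fin})$: $F$ is ergodic for every ergodic probability-preserving family.
- $(\mathrm K)$: $F$ is ergodic for every ergodic family for which $F$ is conservative.
- $(\mathrm K^*)$: for every family, every invariant set on which $F$ is conservative has the form $\Omega\times B$. Such a $B$ is necessarily common invariant.

### 1.1 Previous results

**Independent letters.** Kakutani [Ka] and Ryll-Nardzewski [RN] proved $(\mathrm K_{\rm fin})$. Woś [Wo] obtained a version for sub-Markov operators, which covers infinite measures.

**Markov chains, finite measure.** A stationary chain with kernel $\pi$ is *strictly irreducible* if $\pi(\cdot,B)\in\{0,1\}$ a.e. forces $p(B)\in\{0,1\}$. Bufetov [Bu] proved that this implies $(\mathrm K_{\rm fin})$ for finite $E$. Lummerzheim, Pogorzelski and Zimmermann [LPZ] proved that it is necessary and sufficient, on arbitrary state spaces. See [TZ] for boundary actions of free groups and [Be] for finite group extensions. Morita [Mo] and Kowalski [Kow] describe eigenfunctions of transfer operators over independent and Markov bases.

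**Markov chains, infinite measure.** The main theorem of Cirilo, Lima and Pujals [CLP, Theorem 1.2] asserts the criterion for finite irreducible chains and automorphisms preserving a $\sigma$-finite measure. (The journal version allows nonsingular automorphisms. Our numbering and comments refer to the arXiv version.) As [LPZ] suggests, the statement needs strict irreducibility; see Example 1. In [CLP, Remark 3.2] the authors ask for an extension of Woś's theorem to shifts of finite type.

**Other bases.** Guivarc'h [Gu] studied infinite-measure extensions of hyperbolic systems. Bader and Furman [BF] derive ergodicity with isometric coefficients from asymptotic independence of past and future, which gives a sufficient condition for probability-preserving fibres. Constant families are covered by the multiplier theorem of Furstenberg and Weiss [FW].

### 1.2 New results

For $A\subset\Omega\times Y$, regard the section $A_\omega$ as a point of the measure algebra of $Y$, which is a Polish space. Let $\mathcal G$ be the intersection of the completed $\sigma$-algebras generated by $\omega^-$ and by $\omega^+$.

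**Theorem A.** *For every stationary $\mu$, every family, and every invariant set $A$ on which $F$ is conservative, the map $\omega\mapsto A_\omega$ is $\mathcal G$-measurable. In particular, $(\mathrm K^*)$ holds whenever $\mathcal G$ is trivial.*

The classification requires some definitions.

The process is *mildly mixing* if $\inf_{n\ge1}\|g\circ\sigma^n-g\|_2>0$ for every nonconstant $g\in L^2(\mu)$. This property lies between weak mixing and mixing.

For countable $E$, let $M$ be an irreducible $0$–$1$ matrix, with shift space $\Omega_M$ and *follower sets* $M(a)=\{b:M_{ab}=1\}$. We call $M$ *strictly irreducible* if $E$ has no partition into two nonempty sets such that every follower set lies in one of them. This implies aperiodicity.

A measure on $\Omega_M$ has *finite energy* if, for each finite interval $I$, given the coordinates outside $I$, almost surely every admissible filling of $I$ has positive conditional probability. It has *uniformly finite energy* if these probabilities are at least some $\delta_I>0$. For finite $E$, the latter class contains the Markov measures with support $\Omega_M$ and all invariant Gibbs measures of absolutely summable interactions.

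For countable $E$, a *state function* is a measurable map $Z$ from $\Omega$ to a countable set $S$ such that
$$Z(\sigma\omega)=\gamma_{\omega_0}Z(\omega)\quad\text{a.s.}$$
for some partially defined injections $\gamma_a$ of $S$.

**Theorem B.** *In each of the following cases, $(\mathrm K)$ is equivalent to $(\mathrm K^*)$.*

1. *Let $\mu$ be a Markov chain on a standard Borel alphabet. Then $(\mathrm K)$ holds if and only if the chain is strictly irreducible.*

2. *Suppose that the conditional law of $\omega_0$ given $(\omega_i)_{i\ne0}$ is a.s. equivalent to $p$. Then $(\mathrm K)$ holds if and only if $\mu$ is mildly mixing, and $(\mathrm K_{\rm fin})$ holds if and only if $\mu$ is weakly mixing.*

3. *Let $E$ be countable and let $\mu$ have finite energy on $\Omega_M$. Then*
$$\begin{aligned}(\mathrm K)&\iff M\text{ is strictly irreducible and }\mu\text{ is mildly mixing},\\ (\mathrm K_{\rm fin})&\iff M\text{ is strictly irreducible and }\mu\text{ is weakly mixing}.\end{aligned}$$

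4. *Let $E$ be countable and $\mu$ ergodic. Suppose that for some $n\ge0$ the joint law of $\omega^-$ and $(\omega_i)_{i\ge n}$ is not singular to the product of its marginals. Then*
$$(\mathrm K)\iff(\mathrm K_{\rm fin})\iff\text{every state function is a.s. constant}.$$
*This applies to all weak Bernoulli ($\beta$-mixing) processes. It also applies to letter-to-letter images of stationary irreducible chains on $N$ states. For these, it suffices to test $(\mathrm K)$ on permutations of at most $N$ points.*

Part 1 corrects the theorem of [CLP] and extends it to general alphabets and noninvertible maps. For standard spaces, it also removes the invariant probability from the theorem of [LPZ]. Parts 2–4 remove the Markov hypothesis, and to my knowledge these characterizations are new even in finite measure. Example 2 shows that $(\mathrm K)$ and $(\mathrm K_{\rm fin})$ really differ.

We next consider operators. A *kernel family* is a measurable family of Markov kernels $P_a$ on $Y$ with $\nu P_a\ll\nu$. It is *full* if $\nu P_a\sim\nu$ for all $a$. It is *ergodic* if $P_a1_B=1_B$ for a.e. $a$ forces $B$ to be null or conull. With $\mu^+$ the law of $\omega^+$, define
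$$\mathcal Pf(x,y)=\int f(\sigma x,y')\,P_{x_0}(y,dy')\qquad\text{on }L^\infty(\mu^+\times\nu).$$
A conservative sub-Markov operator is Markov, so sub-Markov kernels give nothing more in what follows.

Say that $\mu$ has $(\mathrm W)$ if $\mathcal P$ is ergodic whenever it is conservative and the kernel family is ergodic. Let $(\mathrm W_{\rm full})$ be the same property restricted to full families.

Call $M$ *follower-connected* if $E$ has no partition into two nonempty sets each of which is a union of follower sets. This implies strict irreducibility, because every letter has a predecessor. It is strictly stronger, as the follower sets $M(0)=\{0,1,2\}$, $M(1)=\{0\}$, $M(2)=\{1,2\}$ show.

**Theorem C.**

1. *A Markov chain on a standard Borel alphabet has $(\mathrm W_{\rm full})$ if and only if it is strictly irreducible.*
2. *Let $E$ be finite and let $\mu$ have uniformly finite energy on $\Omega_M$. Then*
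$$\begin{aligned}(\mathrm W_{\rm full})&\iff M\text{ is strictly irreducible and }\mu\text{ is mildly mixing},\\ (\mathrm W)&\iff M\text{ is follower-connected and }\mu\text{ is mildly mixing}.\end{aligned}$$

Aperiodic irreducible finite chains are mixing. Hence Woś's criterion extends to a finite irreducible chain exactly when its matrix is follower-connected. This answers the question in [CLP].

**Corollary D.** *Suppose $\mu$ has $(\mathrm K^*)$, and let $(\Phi_a)$ be an ergodic family of nonsingular automorphisms. Then $F$ is either totally dissipative, or conservative and ergodic. In the second case, every $L^\infty$ eigenfunction of $F$ depends on $y$ alone, and $F$ has the same associated (Krieger) flow as the family.*

Outside the classes of Theorem B, we obtain the reduction in Theorem A but do not claim a classification.

The proof of Theorem A is a Hopf argument, as is the proof in [CLP]. The use of ratio averages and homoclinic relations for nonsingular systems is inspired by Kosloff [Kos]. The link between recurrence and rigidity comes from [FW].

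## 2. Proof of Theorem A

Only the measure class of $\nu$ matters, so in the proofs of sufficiency we take $\nu$ to be a probability.

For a positive contraction $T$ of $L^1$ of a probability space, put
$$S_N=\sum_{k=0}^NT^k,\qquad R_Tu=\limsup_{N\to\infty}\frac{S_Nu}{S_N1},\qquad C_T=\Big\{\sum_{k\ge0}T^k1=\infty\Big\}.$$
On $C_T$, omitting finitely many terms of the numerator does not change $R_Tu$.

**Lemma 1.** *Suppose $T^k1_A=1_AT^k1$ for all $k$. If $u_j\to1_A$ in $L^1$, then $R_Tu_j\to1_A$ in measure.*

*Proof.* Put $v=|u_j-1_A|$. Then $|S_Nu_j/S_N1-1_A|\le S_Nv/S_N1$. Hopf's maximal lemma [Kr] says that $\int_{\{\sup_NS_Nf>0\}}f\ge0$ for real $f\in L^1$. Taking $f=v-\lambda$ shows that $\{\sup_NS_Nv/S_N1>\lambda\}$ has measure at most $\|v\|_1/\lambda$. ∎

Let $L$ be the transfer operator of $F$, defined by $\int h\,Lu\,dm=\int(h\circ F)\,u\,dm$, and let $L_a$ be that of $\Phi_a$. By Fubini's theorem, $m\circ F^{-1}\sim m$, so $L^n1>0$ a.e. Moreover,
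$$Lu(\omega,\cdot)=L_{\omega_{-1}}\big(u(\sigma^{-1}\omega,\cdot)\big).$$

Say that $u$ *depends on* $I\subset\mathbb Z$ if it agrees a.e. with a measurable function of $((\omega_i)_{i\in I},y)$. This property is preserved by algebraic operations, upper limits and limits in measure. Radon–Nikodym derivatives can be chosen measurably in a parameter. Hence, if $u$ depends on $I$,
$$Lu\text{ depends on }(I-1)\cup\{-1\},\qquad u\circ F\text{ depends on }(I+1)\cup\{0\}.\tag{1}$$

Call $u$ *local* if $0\le u\le1$ and $u$ depends on some $[-r,r]$. By martingale convergence, $1_A$ is an $L^1$ limit of local functions.

**Step 1: $1_A$ depends on the past.** First, $A\subset C_L$. Otherwise some $W\subset A$ of positive measure satisfies
$$\sum_km(F^{-k}W)=\int_W\sum_kL^k1\,dm<\infty.$$
By conservativity, almost every point of $W$ returns to $W$ infinitely often. This contradicts the Borel–Cantelli lemma.

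Let $u$ be local. By (1), all the functions $L^k1$, and the functions $L^ku$ for $k>r$, depend on $(-\infty,-1]$. So does $1_{C_L}R_Lu$. Invariance of $A$ gives $L^k1_A=1_AL^k1$. By Lemma 1, $1_A=1_{C_L}1_A$ depends on $(-\infty,-1]$.

**Step 2: a forward operator.** Since $F$ need not be invertible, we reverse time on its tail. Let $\mathcal A$ be the $\sigma$-algebra of $\Omega\times Y$, let $\mathcal T=\bigcap_nF^{-n}\mathcal A$ modulo null sets, and let $Q=\mathbb E_m[\,\cdot\mid\mathcal T]$. Note that $A\in\mathcal T$.

We have $\mathbb E_m[u\mid F^{-n}\mathcal A]=(L^nu/L^n1)\circ F^n$. If $u$ depends on $I$, this function depends on $I\cup[0,n-1]$, by (1). Reverse martingale convergence shows that
$$Qu\text{ depends on }I\cup[0,\infty).\tag{2}$$
In particular, $\rho=QL1$ is positive a.e. and depends on $[-1,\infty)$.

For $v\in L^1(\mathcal T)$ define $Vv=(v/\rho)\circ F$, which is again $\mathcal T$-measurable. For $v\ge0$,
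$$\int Vv\,dm=\int\frac v\rho\,L1\,dm=\int\frac v\rho\,QL1\,dm=\int v\,dm.$$
Thus $V$ is a positive isometry of $L^1(\mathcal T)$. Also $V^kv=(v\circ F^k)\,V^k1$.

**Step 3: $A\subset C_V$.** The map $F^{-1}$ is injective on the measure algebra, because $m\circ F^{-1}\sim m$. It maps $\mathcal T$ onto itself. Indeed, if $W=F^{-n-1}B_n$ for every $n$, then by injectivity the sets $F^{-n}B_n$ coincide, and they define an element of $\mathcal T$ with preimage $W$.

Fix $c<\infty$ and put $W=A\cap\{\sum_kV^k1\le c\}\in\mathcal T$. Choose $W_k\in\mathcal T$ with $F^{-k}W_k=W$. Then $W_k\subset A$ and
$$\sum_km(W_k)=\sum_k\int V^k1_{W_k}\,dm=\int_W\sum_kV^k1\,dm<\infty.$$
Put $H_n=\bigcup_{k\ge n}W_k$. Then $F^{-1}H_{n+1}=H_n\supset H_{n+1}$. So $H_n\setminus H_{n+1}$ is a wandering subset of $A$, and is therefore null. Hence $m(W)\le m(H_0)=m(H_n)\to0$. Since $c$ was arbitrary, $A\subset C_V$.

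**Step 4: $1_A$ depends on the future.** If $v$ depends on $[-j,\infty)$ with $j\ge1$, then $Vv$ depends on $[-j+1,\infty)$. Let $u$ be local. By (2), all the functions $V^k1$, and the functions $V^kQu$ for $k\ge r$, depend on $[0,\infty)$. So does $1_{C_V}R_VQu$.

As $u\to1_A$ in $L^1$, also $Qu\to1_A$. Since $V^k1_A=1_AV^k1$, Lemma 1 and Step 3 show that $1_A$ depends on $[0,\infty)$.

Thus $A_\omega$ is almost surely a function of $\omega^-$ and also a function of $\omega^+$. This proves Theorem A. ∎

## 3. Obstructions

**Lemma 2.**

1. *If $\mu$ is not weakly mixing, $(\mathrm K_{\rm fin})$ fails. If $\mu$ is not mildly mixing, $(\mathrm K)$ fails.*
2. *If there are $B,B'\subset E$ with $0<p(B)<1$ and $1_B(\omega_1)=1_{B'}(\omega_0)$ a.s., then $(\mathrm K_{\rm fin})$ fails.*
3. *If $E$ is countable and there is a nonconstant state function, then $(\mathrm K_{\rm fin})$ fails.*

*Proof.* (1) Take $\Phi_a=T$ for all $a$, so that $F=\sigma\times T$. If $\sigma$ is not weakly mixing, this product is nonergodic for some ergodic probability-preserving $T$. The theorem of [FW] (see also [Aa, §2.7]) states that $\sigma$ is mildly mixing if and only if $\sigma\times T$ is ergodic for every conservative ergodic $T$ preserving a $\sigma$-finite measure. These products are conservative, since the product of a conservative transformation and a probability-preserving one is conservative [Aa, Chapter 1].

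By (1), we may now assume that $\mu$ is ergodic.

(2) Ergodicity gives $p(B\triangle B')>0$. Let $T$ be an ergodic measure-preserving automorphism of a nonatomic space, and put
$$\Phi_a=T^{\,1_{B'}(a)-1_B(a)}.$$
This family is ergodic. The map $(\omega,y)\mapsto(\omega,T^{-1_B(\omega_0)}y)$ conjugates $F$ to $\sigma\times\mathrm{id}$. So $F$ is conservative and nonergodic.

(3) Extend each $\gamma_a$ to a permutation of $S\sqcup\mathbb N$. By ergodicity, $Z$ takes its values in a single orbit $O$ of the group they generate, and $|O|\ge2$.

If $O$ is finite, take $Y=O$ with the uniform measure and $\Phi_a=\gamma_a$. The family is ergodic, and the graph of $Z$ is an invariant set of measure $1/|O|$.

If $O$ is infinite, take $Y=\{0,1\}^O$ with the fair product measure and $(\Phi_ay)_{\gamma_as}=y_s$. This is the Bernoulli action over an infinite transitive set, so it is ergodic. The set $\{(\omega,y):y_{Z(\omega)}=1\}$ is invariant and has measure $1/2$. ∎

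Part 2 applies to every chain that is not strictly irreducible, with $B'=\{a:\pi(a,B)=1\}$. It also applies to measures on $\Omega_M$ when $M$ is not strictly irreducible, with $B'=\{a:M(a)\subset B\}$.

**Example 1.** Take $M(0)=M(2)=\{0,1\}$ and $M(1)=\{2\}$, and let $(\Phi_0,\Phi_1,\Phi_2)=(\mathrm{id},T,T^{-1})$. Every Markov measure with support $\Omega_M$ is mixing. By the proof of Lemma 2(2), with $B=\{2\}$ and $B'=\{1\}$, the skew product is conservative and nonergodic. So [CLP, Theorem 1.2] needs an extra hypothesis, in both finite and infinite measure.

## 4. A rigidity lemma

We regard a family of maps as a kernel family by setting $P_af=f\circ\Phi_a$.

**Lemma 3.** *Let $(P_a)$ be a kernel family, and suppose that $A\subset\Omega\times Y$ satisfies*
$$P_a1_{A_{\sigma\omega}}=1_{A_\omega}\qquad\text{for }(p\times\mu)\text{-a.e. }(a,\omega).\tag{3}$$
*Then $A$ has the form $\Omega\times B$ in each of the following cases:*

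1. *$\mu$ is weakly mixing and the kernels are probability-preserving maps;*
2. *$\mu$ is mildly mixing, the kernels are maps, and $A$ contains no $F$-wandering set of positive measure;*
3. *$\mu$ is mildly mixing and $\mathcal P$ is conservative.*

*Proof.* In case 1, fix a typical $a$ in (3). The function $\nu(A_\omega\triangle A_{\omega'})$ is then $\sigma\times\sigma$-invariant, and hence constant. By separability of the measure algebra, it is smaller than any given $\varepsilon>0$ on a set of positive measure. So it vanishes.

For cases 2 and 3, put $G(y)=1_A(\cdot,y)\in L^2(\mu)$ and $Ug=g\circ\sigma$. Since the right side of (3) is an indicator, we have $1_A(\omega,y)=1_A(\sigma\omega,y')$ for a.e. $a$ and $\mu(d\omega)\nu(dy)P_a(y,dy')$-a.e. triple. In other words, $G(y)=UG(y')$. As $\nu P_a\ll\nu$, this can be iterated. For a.e. $\omega$ and every $n\ge1$,
$$G(y)=U^nG(y')\quad\text{for }\nu(dy)\,(P_{\omega_0}\cdots P_{\omega_{n-1}})(y,dy')\text{-a.e. }(y,y').\tag{4}$$

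Suppose $A$ is not of the form $\Omega\times B$. Then $G(y)$ is a nonconstant function for a set of $y$ of positive measure. By mild mixing and separability, there are $\varepsilon>0$ and $D\subset Y$ of positive measure such that
$$\operatorname{diam}G(D)<\varepsilon,\qquad\|U^nG(y')-G(y')\|_2>\varepsilon\quad(y'\in D,\ n\ge1).$$
No pair $y,y'\in D$ satisfies the equality in (4). Therefore $P_{\omega_0}\cdots P_{\omega_{n-1}}1_D=0$ a.e. on $\Omega\times D$ for all $n\ge1$.

In case 2, $A\cap(\Omega\times D)$ is then a wandering set. It has positive measure because $G(y)\ne0$ on $D$, a contradiction. In case 3, the chain with operator $\mathcal P$ almost surely never returns to $\{y\in D\}$, which contradicts conservativity. ∎

## 5. Proof of Theorem B

Lemma 2 shows that the stated conditions are necessary. For sufficiency, let $A$ be an invariant set on which $F$ is conservative, and put $Z(\omega)=A_\omega$. By Theorem A and invariance, there are Borel maps $z^-,z^+$ such that almost surely
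$$Z(\omega)=z^-(\omega^-)=z^+(\omega^+),\qquad Z(\omega)=\Phi_{\omega_0}^{-1}Z(\sigma\omega).\tag{5}$$
We must show that $Z$ is constant.

**Part 1.** Let $D\in\mathcal G$. By the Markov property,
$$1_D=\mathbb E[1_D\mid\omega^+]=\mathbb E[1_D\mid\omega_0].$$
So $D=\{\omega_0\in B\}$ for some $B$. Also $1_D=\mathbb E[1_D\mid\omega^-]=\pi(\omega_{-1},B)$. Strict irreducibility makes $D$ trivial. Hence $\mathcal G$ is trivial.

**Part 2.** By (5), the pair $(Z(\omega),Z(\sigma\omega))$ is a function of $(\omega_i)_{i\ne0}$. By hypothesis, $\mu$ is equivalent to the product of $p$ and the law of these coordinates. We may therefore replace $\omega_0$ by an independent letter in the last equation of (5). This gives (3), and Lemma 3 applies.

**Part 3.** Call two points of $\Omega_M$ *homoclinic* if they differ in finitely many coordinates.

The homoclinic saturation of a null set is null. Indeed, given the coordinates outside a finite interval, a null set a.s. has conditional probability zero, and by finite energy it then contains no admissible filling. So for a.e. $\omega$, the equations (5) hold throughout its homoclinic class $\Gamma$.

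Almost surely, some letter occurs in $\omega$ at arbitrarily large positive and negative positions. As $M$ is irreducible and aperiodic, any two letters are joined by paths of every sufficiently large length. Hence every admissible pair $(a,b)$ occurs at positions $(-1,0)$ in some point of $\Gamma$.

Let $\xi,\eta\in\Gamma$ with $\eta_0\in M(\xi_{-1})$. The spliced point $(\xi^-,\eta^+)$ belongs to $\Gamma$, so
$$Z(\xi)=z^-(\xi^-)=z^+(\eta^+)=Z(\eta).$$
Consequently $Z|_\Gamma$ is a function of the letter at position $0$, and this function is constant on every follower set. By strict irreducibility, $Z$ is constant on $\Gamma$. Almost surely it is also constant on the class of $\sigma\omega$.

Given $a\in E$, choose $\xi\in\Gamma$ with $\xi_0=a$. Then
$$Z(\omega)=Z(\xi)=\Phi_a^{-1}Z(\sigma\xi)=\Phi_a^{-1}Z(\sigma\omega).$$
This is (3), and Lemma 3 applies.

**Part 4.** By (5), the set
$$\{(s,t):z^-(s)=z^+(wt)\text{ for some }w\in E^n\}$$
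has full measure for the joint law of $\omega^-$ and $(\omega_i)_{i\ge n}$. For fixed $t$, it restricts $z^-(s)$ to countably many values. If the law of $Z$ had no atoms, this set would be null for the product of the marginals, contrary to the hypothesis. So the countable set $S$ of atoms is nonempty.

If $Z(\sigma\omega)\in S$, then $Z(\omega)$ lies in the countable set $\{\Phi_a^{-1}D:a\in E,\ D\in S\}$, and hence almost surely in $S$. By ergodicity, $Z\in S$ almost surely.

Each $\Phi_a^{-1}$ is injective on the measure algebra. We therefore obtain partial injections of $S$ by setting $\gamma_aD=D'$ when $D=\Phi_a^{-1}D'$. By (5), $Z$ is a state function, and so it is constant.

A $\beta$-mixing process satisfies the hypothesis, because the joint law approaches the product in total variation as $n\to\infty$.

Finally, let $\omega_i=\phi(X_i)$ for a stationary irreducible chain $X$ on $N$ states. Given $X_0$, the past and future are independent, so their joint law is absolutely continuous with respect to the product. If $(\mathrm K)$ fails, the argument above yields a nonconstant $\mathcal G$-measurable state function $Z$. By the first step of Part 1, applied to $X$, it is a function of $X_0$. Hence $|S|\le N$. Extend the $\gamma_a$ to permutations of $S$. The proof of Lemma 2(3) then gives a counterexample on at most $N$ points. ∎

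**Example 2: $(\mathrm K_{\rm fin})$ does not imply $(\mathrm K)$.** Let $\xi$ be a nonconstant $\pm1$-valued process generated by a weakly mixing rigid automorphism; generic automorphisms have both properties. Let $\epsilon_i$ be i.i.d. signs of mean $1/2$, independent of $\xi$, and put $\omega_i=\xi_i\epsilon_i$.

This process has uniformly finite energy on the full shift, with $\delta_I=4^{-|I|}$. It is weakly mixing, being a factor of a product of weakly mixing systems. So $(\mathrm K_{\rm fin})$ holds.

If $\varrho$ is the spectral measure of $\xi_0-\mathbb E\xi_0$, then that of $\omega_0-\mathbb E\omega_0$ is $\frac14\varrho+\frac34\mathrm{Leb}$. Hence some nonzero mean-zero $g\in L^2(\mu)$ has spectral measure $\varrho$. Then
$$\inf_{n\ge1}\|g\circ\sigma^n-g\|_2=\inf_{n\ge1}\|\xi_n-\xi_0\|_2=0.$$
So $\mu$ is not mildly mixing, and $(\mathrm K)$ fails.

## 6. Proof of Theorem C

In this section $L$ and $L_a$ denote the preduals of $\mathcal P$ and $P_a$. Conservativity means $\sum_kL^k1=\infty$ a.e. It implies $L1>0$ a.e., since every $L^k1$ with $k\ge1$ vanishes on $\{L1=0\}$.

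### Sufficiency

Let $\mathcal P$ be conservative and $\mathcal P1_A=1_A$, that is,
$$P_{x_0}1_{A_{\sigma x}}=1_{A_x}\quad\text{for a.e. }x.\tag{6}$$
It suffices to show that $A_x$ is a.s. constant. We have $\mathcal P(1_Af)=1_A\mathcal Pf$, so $L^k1_A=1_AL^k1$ and Lemma 1 applies. We also use the following immediate fact:
$$\text{if }P_a1_D=P_a1_{D'}\text{ is an indicator, then }\nu P_a(D\triangle D')=0.\tag{7}$$

Let $0\le u\le1$ depend only on $x_0,\dots,x_{r-1}$ and $y$. For $k\ge r$,
$$L^ku(x,\cdot)=\mathbb E\big[L_{\omega_{-1}}\cdots L_{\omega_{-k}}u(\omega_{-k},\dots,\omega_{-k+r-1},\cdot)\ \big|\ \omega^+=x\big].\tag{8}$$
The expression being averaged is nonnegative and depends only on $\omega_{-k},\dots,\omega_{-1}$.

**Part 1.** For a Markov chain, (8) depends on $x$ only through $x_0$. By Lemma 1, $A_x=D(x_0)$ for a measurable map $D$. By (6), (7) and fullness, $D$ is $\pi(a,\cdot)$-a.s. constant for a.e. $a$. Apply strict irreducibility to the preimages of Borel sets under $D$. It follows that $D$ is constant.

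**Part 2.** Under either hypothesis $M$ is primitive. Write $x\sim x'$ for admissible one-sided sequences that differ in finitely many coordinates.

The $\sim$-saturation of a $\mu^+$-null set is null. Indeed, if $\omega^+\sim x'$, primitivity gives a point homoclinic to $\omega$ with future $x'$, so this follows from the two-sided statement in Section 5. A saturated set $N$ satisfies $\sigma^{-1}\sigma N=N$. Hence $\sigma$ maps null sets of admissible sequences to null sets.

For $w\in E^k$, put $g(w\mid x)=\mu(\omega_{-k}\cdots\omega_{-1}=w\mid\omega^+=x)$.

*Step 1: changes that keep the first letter.* Let $v,v'$ be admissible words indexed by $[0,n]$, with the same first letter and the same last letter. Define $\tau(vt)=v't$, and put $\delta=\delta_{[0,n]}$.

The two words are admissible fillings for the same exterior configurations. So their conditional probabilities agree up to a factor $\delta^{\pm1}$. Average over the past, given $(\omega_i)_{i>n}=t$. For every word $w$, including the empty word, the conditional probabilities of $wv$ and $wv'$ given $t$ then agree up to a factor $\delta^{\pm1}$. Hence $\tau$ is nonsingular, and
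$$\delta^2g(w\mid x)\le g(w\mid\tau x)\le\delta^{-2}g(w\mid x)\quad\text{for a.e. }x\text{ beginning with }v.$$

Applying (8) to $u$ and to $1$ gives $R_Lu(\tau x,y)\le\delta^{-4}R_Lu(x,y)$. By Lemma 1, $1_A(\tau x,y)\le\delta^{-4}1_A(x,y)$. By symmetry, $A_{\tau x}=A_x$.

There are countably many maps $\tau$. So there is a null set $N$ outside which (6) holds and
$$x\sim x',\ x_0=x_0'\quad\Longrightarrow\quad A_x=A_{x'}.\tag{9}$$

*Step 2: changing the first letter.* For a.e. $x$, its class $\Gamma$ avoids $N\cup\sigma N$. Every letter $b$ begins some point of $\Gamma$. By (9), the section at that point depends only on $b$; call it $D_b$.

Let $b,b'\in M(a)$, and take $x,x'\in\Gamma$ beginning with $b,b'$. Applying (6) and (9) to $ax$ and $ax'$ gives
$$P_a1_{D_b}=1_{A_{ax}}=1_{A_{ax'}}=P_a1_{D_{b'}}.$$
By (7), $D_b$ and $D_{b'}$ agree on $Y_a=\{L_a1>0\}$. Put $B_y=\{b:y\in D_b\}$. For a.e. $y$, each follower set $M(a)$ with $y\in Y_a$ therefore lies in $B_y$ or in its complement.

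If the family is full, every $Y_a$ is conull. Strict irreducibility then gives $B_y\in\{\emptyset,E\}$.

In general, $L1(x,y)=\sum_ag(a\mid x)L_a1(y)>0$ a.e. Thus, for a.e. $y$, the follower sets $M(a)$ with $y\in Y_a$ cover $E$. Both $B_y$ and its complement are then unions of follower sets, and follower-connectedness gives $B_y\in\{\emptyset,E\}$.

In both cases $A_x$ is constant on $\Gamma$.

*Step 3.* For a.e. $x$ and every $a$, choose $x'\sim x$ beginning with $a$. Then
$$1_{A_x}=1_{A_{x'}}=P_a1_{A_{\sigma x'}}=P_a1_{A_{\sigma x}}.$$
So the lift of $A$ to $\Omega\times Y$ satisfies (3), and Lemma 3(3) shows that $A_x$ is constant.

### Necessity

We have $(\mathrm W)\Rightarrow(\mathrm W_{\rm full})\Rightarrow(\mathrm K)$. For the second implication, the one-sided factor of a conservative $F$ is conservative, and by Theorem A it contains every invariant set of $F$. Theorem B therefore gives all the necessary conditions except follower-connectedness.

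So assume that $M$ is strictly irreducible, and that $B$ and $E\setminus B$ are nonempty unions of follower sets. Call $a$ *pure* if $1_B$ is constant on $M(a)$, and let $e(a)$ be its value. Every letter has a pure predecessor.

Let $Y=\mathbb Z/2\times\{0,1\}$ with the uniform measure. For $y=(i,j)$ put $c(a,y)=i+j1_B(a)\in\mathbb Z/2$. With $c=c(a,y)$, define
$$P_a(y,\cdot)=\begin{cases}\frac12\delta_{(c,0)}+\frac12\delta_{(c+e(a),1)}&\text{if $a$ is pure},\\[2pt] \delta_{(c,0)}&\text{otherwise}.\end{cases}$$

The function $c(x_0,y)$ is preserved by every transition, so $\mathcal P$ is not ergodic. The family is ergodic, because letters inside and outside $B$ lead from each $(i,1)$ to both $(0,0)$ and $(1,0)$.

It remains to prove conservativity. The set of admissible sequences $ax$ with $g(a\mid x)=0$ is null, and so is its image under $\sigma$. Thus $g(a\mid x)>0$ for a.e. $x$ with $x_0\in M(a)$. It follows that
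$$q(x)=\tfrac12\sum_{a\text{ pure}}g(a\mid x)\in(0,\tfrac12]\quad\text{a.e.}$$

Put $h(x,(i,1))=q(x)$ and $h(x,(i,0))=1-q(x)$. Each level set of $c(a,\cdot)$ contains one point with $j=0$ and one with $j=1$, so $h(ax,\cdot)$ sums to $1$ over it. Consequently $\sum_yh(ax,y)P_a(y,(i,j))$ equals $\frac12$ when $a$ is pure, and equals $1-j$ otherwise. Multiplying by $g(a\mid x)$ and summing over $a$ gives $Lh=h$.

Since $0<h\le1$, we get $\sum_kL^k1\ge\sum_kh=\infty$. Thus $\mathcal P$ is conservative, and $(\mathrm W)$ fails. ∎

## 7. Proof of Corollary D

The conservative part of the automorphism $F$ is invariant. By $(\mathrm K^*)$ it equals $\Omega\times B$ with $B$ common invariant, so it is null or conull. In the second case $F$ is ergodic, by $(\mathrm K)$. Assume this case.

Suppose $f\circ F=\lambda f$ with $0\ne f\in L^\infty$. Then $|\lambda|=1$. Consider the family $(y,z)\mapsto(\Phi_ay,\bar\lambda z)$ on $Y\times\{|z|=1\}$. Its skew product is the product of $F$ and a rotation, so it is conservative. The function $zf(\omega,y)$ is invariant. Applying $(\mathrm K^*)$ to the preimages of Borel sets under this function shows that $f$ does not depend on $\omega$.

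Finally, consider the Maharam extensions
$$\widetilde\Phi_a(y,t)=\Big(\Phi_ay,\ t-\log\frac{d(\nu\circ\Phi_a)}{d\nu}(y)\Big).$$
The associated flow of the family is translation in $t$, acting on the algebra of common invariant sets of the $\widetilde\Phi_a$. Their skew product is the Maharam extension of $F$, which is conservative because $F$ is [Ma]. By $(\mathrm K^*)$, its invariant sets are exactly the sets $\Omega\times B$ with $B$ common invariant. This identification commutes with translation in $t$, so the two flows coincide. ∎
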